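\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\rl}{\mathbb R}
\newcommand{\cx}{\mathbb C}
\newcommand{\nn}{\mathcal N}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The complex hyperbolic mass without spinors.]{The complex hyperbolic positive mass theorem without spinors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the positive mass theorem of Maerten and Minerbe for asymptotically complex hyperbolic K\"ahler manifolds. No spin or topological assumption is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note derives the positive mass theorem of D.~Maerten and V.~Minerbe \cite{MM} from Green's formula and the inequality of arithmetic and geometric means. We begin with some background.

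A positive mass theorem says that a metric whose scalar curvature is at least that of a model cannot approach this model too fast at infinity, unless it is the model. The Euclidean case is due to Schoen--Yau \cite{SY} and Witten \cite{Wit}. Witten's spinorial method was carried over to the real hyperbolic space in \cite{MO,CH}. For the complex hyperbolic space, it gave the rigidity theorems of Herzlich \cite{Her} and Boualem--Herzlich \cite{BH}, and then the theorem of \cite{MM}, of which we know no other proof. For asymptotically Euclidean \emph{K\"ahler} manifolds, Hein and LeBrun \cite{HL} later replaced spinors by a holomorphic map to $\cx^m$ and its Jacobian; see also \cite{Kle}. We borrow this idea from them.

Let $m\geq2$, as in \cite{MM}. We view $\cx H^m$ as the unit ball of $\cx^m$, with the metric $g_0$ of holomorphic sectional curvature $-4$ and scalar curvature $-4m(m+1)$. The distance $r$ to the origin is given by $|z|=\tanh r$, and $S_R$ is the sphere $\{r=R\}$. A complete connected K\"ahler manifold $(M,g,J)$ is \emph{asymptotically complex hyperbolic} if it has a \emph{chart at infinity}, that is, a biholomorphism from the complement of a compact set onto the complement of a ball in $\cx H^m$, in which
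\[
|g-g_0|+|\nabla^{g_0}g|=O(e^{-ar})\qquad\text{for some } a>m+\tfrac12 .
\]
(The definition in \cite{MM} adds a H\"older bound, which we do not use.) The mass is a linear functional on the space $\nn$ of functions
\[
u_H(z)=\frac{H(z,1)}{1-|z|^2},
\]
where $H:\cx^{m+1}\to\rl$ ranges over Hermitian quadratic forms. It is defined by $\mu_g(u)=\lim_{R\to\infty}I_R(u)$, where
\begin{equation}\label{mass}
I_R(u)=-\frac14\int_{S_R}*\Big[(\Div g+d\tr g)\,u-\frac12\tr(g-g_0)\,du\Big].
\end{equation}
Here all operations are those of $g_0$, and $(\Div g)_j=-\nabla^ig_{ij}$. The space $\nn$ contains the radial function
\[
U=\frac{m+|z|^2}{1-|z|^2}=m+(m+1)\sinh^2r .
\]
We call the mass \emph{infinite} if $\limsup I_R(U)=+\infty$, and \emph{finite} otherwise.

\begin{thm}\label{main}
Let $(M,g,J)$ be an asymptotically complex hyperbolic manifold with $\scal_g\geq-4m(m+1)$.
\begin{enumerate}
\item Whether the mass is finite does not depend on the chart at infinity. If it is finite, then $I_R(u)$ converges for every $u\in\nn$, and the linear functional $\mu_g$ is independent of the chart up to the action of $PU(m,1)$.
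\item A finite mass is non-negative on every plurisubharmonic element of $\nn$.
\item The mass vanishes if and only if $\mu_g(U)=0$, if and only if $(M,g,J)$ is $\cx H^m$.
\end{enumerate}
\end{thm}

This is the main theorem of \cite{MM}, without the assumption that $M$ is spin and, for even $m$, contractible. Non-negativity is stated there on the $PU(m,1)$-orbits of the functions
\begin{equation}\label{orbits}
1+2\,\frac{|z_1|^2+\dots+|z_k|^2}{1-|z|^2},\qquad |2k-m-1|\leq1,
\end{equation}
and these are plurisubharmonic.

The upper limit in our definition of an infinite mass needs a comment. In \cite{MM} (we refer to the arXiv version), the mass is called infinite when $I_R(u)\to+\infty$ for some $u$ in these orbits. Averaging \eqref{orbits} over $k$ and over permutations of the coordinates gives $U/m$. So, by (1), the two conventions agree whenever the limits on the orbits exist in $[0,+\infty]$. It is asserted in \cite{MM} that they always do. However, the argument solves a Dirac equation whose source is $O(e^{(1-a)r})$, and this bound is square integrable only for $a>m+1$. For each $a\in(m+\frac12,m+1)$, our appendix gives a metric with $\liminf I_R(U)=-\infty$ and $\limsup I_R(U)=+\infty$. The upper limit is therefore unavoidable.

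The proof goes as follows. The chart at infinity extends to a holomorphic map $F:M\to\cx H^m$. Let $v$ be the ratio of the volume forms of $F^*g_0$ and $g$. Up to a quadratic error, $4I_R(u)$ is the integral of $u\Delta v+(1-v)\Delta u$ over the region inside $S_R$. For the relevant functions $u$, this integrand is pointwise non-negative (Proposition \ref{key}), and the theorem can be read from this fact. We need no Dirac operator, weighted elliptic theory or auxiliary connection, and the parity of $m$ plays no role. The existence of $F$ is a case of the Kohn--Rossi extension theorem \cite{KR}; we include a short proof, which follows the harmonic map method of Siu and Wood \cite{Siu,Woo}. The formula for $\Delta\log v$ and the Schwarz lemma $v\leq1$ go back to Chern \cite{Che}. We have not seen Proposition \ref{key} elsewhere.

Section 1 collects facts about the model. Section 2 constructs $F$ and proves the pointwise inequality. Section 3 proves the theorem, granted that the quadratic error tends to zero. This is obvious for $a>m+1$, and Section 4 proves it for all $a>m+\frac12$. The appendix is not used in the proof.

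\section{The model.}

We set $d^c=i(\bar\partial-\partial)$. On a K\"ahler manifold with K\"ahler form $\omega=g(J\cdot,\cdot)$, the Laplacian is $\Delta=\tr_\omega dd^c$, and $\scal_g=-\Delta\log\det(g_{j\bar k})$ in holomorphic coordinates. If a real $(1,1)$-form $\gamma$ has eigenvalues $\gamma_j$ with respect to $\omega$, we write $\tr_\omega\gamma=\sum\gamma_j$ and $|\gamma|^2=\sum\gamma_j^2$, so that
\begin{equation}\label{HR}
\gamma\wedge\gamma\wedge\omega^{m-2}=(m-2)!\,\big((\tr_\omega\gamma)^2-|\gamma|^2\big)\,dV_g .
\end{equation}
The K\"ahler form of $g_0$ is
\[
\omega_0=-\tfrac14dd^c\log(1-|z|^2)=d\theta,\qquad\theta=\tfrac12\tanh r\;d^cr,
\]
and its volume form is $(1-|z|^2)^{-m-1}$ times the Euclidean one.

Let $\tr H$ be the trace of $H$ with respect to $|Z_1|^2+\dots+|Z_m|^2-|Z_{m+1}|^2$, and let $\nn_0=\{u_H:\tr H=0\}$. The group $PU(m,1)$ of biholomorphisms of the ball preserves $g_0$, $\nn$ and $\nn_0$. We have $U\in\nn_0$ and $\nn=\nn_0\oplus\rl$, and every $u\in\nn$ satisfies $|u|+|du|=O(e^{2r})$.

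\begin{lem}\label{model}
Every $u\in\nn_0$ satisfies $\Delta_{g_0}u=4(m+1)u$, and $CU\pm u$ is plurisubharmonic for large $C$. The functions \eqref{orbits} are plurisubharmonic, and $dd^cU\geq4U\omega_0$.
\end{lem}

\begin{proof}
The identity $\Delta_{g_0}u_H=4(m+1)u_H+4\tr H$ holds at the origin, where $\Delta_{g_0}$ is the Euclidean Laplacian. By equivariance, it holds everywhere. If $H$ is positive semidefinite and non-zero, then $\log H(z,1)$ is plurisubharmonic, so $dd^c\log u_H\geq4\omega_0$ and $dd^cu_H\geq4u_H\omega_0$. The other claims follow, since $U$ comes from a positive definite form.
\end{proof}

\section{A holomorphic map to the model.}

From now on, $(M,g,J)$ is as in Theorem \ref{main}, a chart at infinity is fixed and $R$ is large. By completeness, $M_R=M\setminus\{r>R\}$ is compact, with boundary $S_R$.

\subsection{The map.}

\begin{lem}\label{ext}
There is a proper holomorphic map $F:M\to\cx H^m$ which agrees with the chart near infinity.
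\end{lem}

\begin{proof}
Fix $R$. Let $w$ be the $g$-harmonic function on $M_R$ equal to the coordinate $z_j$ on $S_R$, and let $\beta=\bar\partial w$. Since $w-z_j$ vanishes on $S_R$, the form $\beta$ is a multiple of $\bar\partial r$ at points of $S_R$. Its pull-back to $S_R$ is thus $b\theta$, for a complex function $b$ which vanishes only where $\beta$ does. The real and imaginary parts of $d\beta=\partial\bar\partial w$ are trace-free $(1,1)$-forms, so \eqref{HR} and Stokes' formula give
\[
0\geq\int_{M_R}d\beta\wedge d\bar\beta\wedge\omega^{m-2}=\int_{S_R}|b|^2\,\theta\wedge\omega_0\wedge\omega^{m-2}.
\]
As $\omega_0$ and $\omega$ are positive, $\theta\wedge\omega_0\wedge\omega^{m-2}$ is a positive volume form on $S_R$. Hence $b=0$ and $d\beta=0$. Then
\[
\int_{M_R}\beta\wedge\bar\beta\wedge\omega^{m-1}=\int_{M_R}d\big(w\bar\beta\wedge\omega^{m-1}\big)=0,
\]
so $\beta=0$. In particular $dw=dz_j$ along $S_R$, and $w$ and $z_j$ glue to a holomorphic function $F_j$ on $M$. By the maximum principle, $F=(F_1,\dots,F_m)$ sends $M_R$ into $\{|z|\leq\tanh R\}$. So $F$ is a proper map to the ball.
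\end{proof}

\begin{cor}\label{charts}
The maps $F,F'$ given by two charts at infinity satisfy $F'=f\circ F$ for some $f\in PU(m,1)$.
\end{cor}

\begin{proof}
The map $F'\circ F^{-1}$ is defined on a shell $\{r>R\}$. By Hartogs' theorem and the maximum principle, it extends to a holomorphic self-map $f$ of the ball, and $F'=f\circ F$ by analytic continuation. Likewise $F=f'\circ F'$. Both $f\circ f'$ and $f'\circ f$ are the identity on an open set, hence everywhere.
\end{proof}

\subsection{The volume ratio.}

We use $F$ to regard $\omega_0$ and the elements of $\nn$ as defined on all of $M$. Let $\lambda_1,\dots,\lambda_m\geq0$ be the eigenvalues of $\omega_0$ with respect to $\omega$, and set
\[
v=\frac{\omega_0^m}{\omega^m}=\lambda_1\cdots\lambda_m,\qquad s=\scal_g+4m(m+1)\geq0 .
\]
The function $v$ is smooth and tends to $1$ at infinity. In holomorphic coordinates, it is a constant times $|\det dF|^2(1-|F|^2)^{-m-1}/\det(g_{j\bar k})$. So it is positive on a dense open set, on which
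\begin{equation}\label{chern}
\Delta\log v=s+4(m+1)\Big(\sum_i\lambda_i-m\Big).
\end{equation}
For $u\in\nn_0$, we define a smooth function on $M$ by
\[
E(u)=u\,\Delta v+(1-v)\,\Delta u .
\]

\begin{prop}\label{key}
If $u\in\nn_0$ is plurisubharmonic, then $E(u)\geq0$. If $E(U)$ vanishes identically, then $F$ is a holomorphic isometry onto $\cx H^m$.
\end{prop}

\begin{proof}
At a point where $v>0$, choose a $g_0$-unitary basis $(e_j)$ of eigenvectors for the $\lambda_j$, and put $u_j=dd^cu(e_j,Je_j)\geq0$. Then $\Delta u=\sum\lambda_ju_j$. By Lemma \ref{model}, $4(m+1)u=\sum u_j$; in particular $u\geq0$. Since $\Delta v=v\,\Delta\log v+|dv|^2/v$, formula \eqref{chern} gives
\begin{equation}\label{identity}
E(u)=u\Big(sv+\frac{|dv|^2}{v}\Big)+\sum_ju_jD_j,\qquad D_j=\lambda_j+\sum_{i\neq j}v\lambda_i-mv .
\end{equation}
The $m$ numbers $\lambda_j$ and $v\lambda_i$ ($i\neq j$) have product $v^m$, so their sum is at least $mv$. Thus $D_j\geq0$, and $E(u)\geq0$ on $M$ by density.

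For $u=U$, the numbers $u$ and $u_j$ are positive. If $E(U)=0$, then $dv=0$, so $v=1$. Moreover $D_j=0$, and the equality case of the inequality of means shows that every $\lambda_i$ is $1$. So $F$ is a local isometry from a complete connected manifold to a simply connected one, hence an isometry.
\end{proof}

\section{The mass.}

\subsection{The integrals over spheres.}

Near infinity, set $\eta=\omega-\omega_0$ and
\[
\tau=\tr_{\omega_0}\eta=\tfrac12\tr_{g_0}(g-g_0)=\sum_i(\lambda_i^{-1}-1).
\]
From now on, norms and integrals near infinity refer to $g_0$, unless $g$ is indicated. Let $A(R)$ be the area of $S_R$, which is comparable to $e^{2mR}$, and let $\bar\tau(R)$ be the mean of $\tau$ on $S_R$.

The equation $d\eta=0$ reads $\nabla_kg_{i\bar j}=\nabla_ig_{k\bar j}$, where $\nabla=\nabla^{g_0}$. Contracting $k$ with $\bar j$ gives $\Div g=-d\tau$. So \eqref{mass} becomes
\begin{equation}\label{flux}
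4I_R(u)=\int_{S_R}(\tau\,\partial_ru-u\,\partial_r\tau),\qquad\text{and}\qquad 4I_R(U)=-AU^2\Big(\frac{\bar\tau}{U}\Big)'.
\end{equation}
Since $\bar\tau/U\to0$, the second formula integrates to
\begin{equation}\label{radial}
\int_{S_R}\tau=4A(R)U(R)\int_R^\infty\frac{I_t(U)}{A(t)U(t)^2}\,dt .
\end{equation}

\begin{lem}\label{green}
Let $\delta(R)=e^{(2-a)R}\int_{S_R}|\eta|$. For every $u\in\nn_0$,
\[
4I_R(u)=\int_{M_R}E(u)\,dV_g+O(\delta(R)).
\]
\end{lem}

\begin{proof}
By Green's formula, the integral is the $g$-flux of $(1-v)\,du+u\,dv$ through $S_R$. Since $1/v=(\omega_0+\eta)^m/\omega_0^m$, we have $1-v=\tau+O(|\eta|^2)$ and $dv=-d\tau+O(|\eta||\nabla\eta|)$. The unit normal and the area element of $g$ agree with those of $g_0$ up to a relative error $O(|\eta|)$. So the integrand of this flux differs from that of \eqref{flux} by $O\big(e^{2r}|\eta|(|\eta|+|\nabla\eta|)\big)=O(e^{(2-a)r}|\eta|)$.
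\end{proof}

\begin{prop}\label{error}
If the mass is finite in one chart, then $\delta(R)\to0$ in every chart.
\end{prop}

For $a>m+1$ there is nothing to prove, since $\delta(R)=O(e^{2(m+1-a)R})$ whatever the mass. The general case is proved in Section 4.

\subsection{Proof of Theorem \ref{main}.}

Assume that the mass is finite in one chart. By Lemma \ref{green} and Proposition \ref{error}, the non-negative function $E(U)$ is integrable. For $u\in\nn_0$ and large $C$, we have $E(CU\pm u)\geq0$, so $E(u)$ is integrable too. By Corollary \ref{charts}, neither $v$ nor the space $\nn_0$ of functions on $M$ depends on the chart. Therefore, in every chart, $I_R(u)$ converges to
\begin{equation}\label{formula}
\mu_g(u)=\frac14\int_ME(u)\,dV_g\qquad(u\in\nn_0).
\end{equation}
In particular, $I_R(U)$ is bounded in every chart. Then \eqref{radial} gives $\int_{S_R}\tau=O(e^{-2R})$, and by \eqref{flux},
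\[
4U(R)\,I_R(1)=4I_R(U)-U'(R)\int_{S_R}\tau=O(1).
\]
So $\mu_g(1)=0$, and $\mu_g$ is defined on all of $\nn=\nn_0\oplus\rl$. The right-hand side of \eqref{formula} depends only on $u\circ F$. Replacing $F$ by $f\circ F$ thus turns $\mu_g$ into $u\mapsto\mu_g(u\circ f)$. This proves (1).

A plurisubharmonic element of $\nn$ is the sum of a constant and a plurisubharmonic element of $\nn_0$. So (2) follows from \eqref{formula} and Proposition \ref{key}.

If $\mu_g(U)=0$, then $E(U)=0$, and $M$ is $\cx H^m$ by Proposition \ref{key}. Conversely, the mass of $\cx H^m$ vanishes in the standard chart, hence in every chart by (1). This proves (3). \qed

\begin{rem}
If $a>m+1$ and $u\in\nn_0$ is plurisubharmonic, Lemma \ref{green} shows that \eqref{formula} holds in $[0,+\infty]$ even when the mass is infinite. In this range, an infinite mass simply means $I_R(U)\to+\infty$.
\end{rem}

\section{The case of slow decay.}

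We now prove Proposition \ref{error} for $a>m+\frac12$. The point is that a finite mass forces $\tau$, and then $\eta$, to decay faster on average than was assumed.

\subsection{Decay of the trace.}

\begin{lem}\label{schwarz}
Where $v>0$, we have $0\leq1-v\leq\tau$.
\end{lem}

\begin{proof}
If $\sup v>1$, then $v$ has a maximum point. There $\sum\lambda_i\geq mv^{1/m}>m$, which contradicts \eqref{chern}. Hence $0\leq1-v\leq-\log v=\sum\log\lambda_i^{-1}\leq\tau$.
\end{proof}

\begin{rem}
By Stokes' formula, $\int_{M_R}\eta\wedge\omega_0^{m-1}=\int_{S_R}\theta\wedge\eta\wedge\omega_0^{m-2}=O(e^{(2m-a)R})$, and the first integrand is $(m-1)!\,v\tau\,dV_g\geq0$. So if $a>2m$, then $\tau=0$, the mass vanishes and $M$ is $\cx H^m$. This contains the rigidity under fast decay noted in \cite{MM}.
\end{rem}

Assume from now on that the mass is finite in one chart. In that chart, \eqref{radial} gives $\int_{S_R}\tau\leq Ce^{-2R}$, so
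\begin{equation}\label{tail}
\int_{r\geq R}\tau=O(e^{-2R}).
\end{equation}
By Corollary \ref{charts}, a change of chart preserves $g_0$ and $\tau$, and alters $r$ by a bounded function. Since $\tau\geq0$, estimate \eqref{tail} holds in every chart. It is the only consequence of finiteness that we use below.

\subsection{Decay of the metric.}

\begin{lem}\label{L2}
The function $e^{2r}|\eta|^2$ is integrable near infinity.
\end{lem}

\begin{proof}
Let $\chi$ be a fixed cut-off function of $r-R$, equal to $1$ on $M_R$ and to $0$ outside $M_{R+1}$. Integrating by parts, and using Lemma \ref{schwarz} and \eqref{tail}, we get
\[
\int_M\chi E(U)\,dV_g=\int_M(1-v)\big(\chi\Delta U-\Delta(\chi U)\big)dV_g\leq Ce^{2R}\int_{r\geq R}\tau=O(1).
\]
So $E(U)$ is integrable. Put $\phi(x)=x-1-\log x\geq0$. In \eqref{identity}, we have $D_j/v=\phi(\lambda_j/v)+\sum_{i\neq j}\phi(\lambda_i)$. As $dd^cU\geq4U\omega_0$ and $m\geq2$, it follows that $E(U)\geq4Uv\sum\phi(\lambda_i)$. Near infinity, this is at least $c\,e^{2r}|\eta|^2$ with $c>0$.
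\end{proof}

\begin{lem}\label{better}
We have $\int_{r\geq R}|\eta|^2=O(e^{-4R})$.
\end{lem}

\begin{proof}
Since $F$ is proper, $F_*\omega-\omega_0$ is a closed real $(1,1)$-current on the ball. By the $dd^c$-lemma on the ball, it equals $dd^c\varphi$ for a real distribution $\varphi$. Near infinity $dd^c\varphi=\eta$, so $\varphi$ is smooth there. On $1$-forms of $S_R$, consider the symmetric bilinear form
\[
q(\alpha,\alpha')=\frac1{(m-2)!}\int_{S_R}\alpha\wedge d\alpha'\wedge\omega_0^{m-2},
\]
and set $Q(R)=q(d^c\varphi,d^c\varphi)$. Let $t$ be the trace of $\eta$ on the complex hyperplanes tangent to $S_R$, so that $|\eta|^2\geq(\tau-t)^2+t^2/(m-1)$. By Stokes' formula and \eqref{HR},
\begin{equation}\label{Qprime}
Q'(R)=\int_{S_R}(\tau^2-|\eta|^2)\leq\int_{S_R}\Big(2\tau t-\frac m{m-1}\,t^2\Big).
\end{equation}

We bound $Q$ from above as in Lemma \ref{ext}. Let $\psi$ be the $g_0$-harmonic function on $\{r\leq R\}\subset\cx H^m$ equal to $\varphi$ on $S_R$. On $S_R$, we have $d^c\psi=d^c\varphi-b\theta$ for a real function $b$. Since $dd^c\psi$ is trace-free, \eqref{HR} and Stokes' formula give
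\[
0\geq q(d^c\psi,d^c\psi)=Q-\frac{\tanh R}2\int_{S_R}\big(2bt-(m-1)b^2\big)\geq Q-\frac1{2(m-1)}\int_{S_R}t^2 .
\]
With \eqref{Qprime} and $m\geq2$, this yields $Q'+4Q\leq Ce^{-aR}\int_{S_R}\tau$. The function $e^{(4-a)r}\tau$ is integrable by \eqref{tail}, because $a>2$. Hence $Q(R)\leq Ce^{-4R}$.

Next we check that $Q(R_k)\to0$ for some sequence $R_k\to\infty$. Identify $S_R$ with the round unit sphere. The metric $g_0$ stretches the Hopf fibres by $\sinh R\cosh R$ and the orthogonal directions by $\sinh R$. So the restrictions of $\omega_0$ and $\eta$ have round norms $O(e^{2R})$ and $O(e^{3R}|\eta|)$. By Hodge theory on the round sphere, the exact form $\eta|_{S_R}$ has a primitive $\alpha$ whose round $L^2$ norm is at most a constant times that of $\eta|_{S_R}$. Closed forms lie in the kernel of $q$, so
\[
|Q(R)|=|q(\alpha,\alpha)|\leq Ce^{2(m-2)R}\,\frac{e^{6R}}{A(R)}\int_{S_R}|\eta|^2\leq Ce^{2R}\int_{S_R}|\eta|^2 .
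\]
By Lemma \ref{L2}, $|Q|$ is integrable, which provides the sequence $R_k$.

Finally, we integrate the equality in \eqref{Qprime} from $R$ to $R_k$ and let $k\to\infty$:
\[
\int_{r\geq R}|\eta|^2=Q(R)+\int_{r\geq R}\tau^2\leq Ce^{-4R}+Ce^{-(a+2)R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{error}]
By the decay assumption, $\delta$ is locally Lipschitz and $\delta+|\delta'|=O(e^{(2m+2-2a)R})$. By the Cauchy--Schwarz inequality and Lemma \ref{better}, $\int_R^{R+1}\delta^2=O(e^{(2m-2a)R})$. Therefore
\[
\delta(R)^3\leq\int_R^{R+1}\delta^2\,(\delta+3|\delta'|)=O(e^{(4m+2-4a)R}),
\]
which tends to zero because $a>m+\frac12$.
\end{proof}

\appendix
\section*{Appendix: an oscillating example.}

Let $m+\frac12<a<m+1$. We build a metric on the ball which satisfies the hypotheses of Theorem \ref{main} with this rate, and for which $\liminf I_R(U)=-\infty$. By the theorem, it also has $\limsup I_R(U)=+\infty$. Like the example in \cite{MM}, it comes from the momentum construction \cite{HS}.

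Put $x=\sinh^2r$. For a function $y(x)$, the form $\omega=d(\frac yx\theta)$ has eigenvalues $y/x$ ($m-1$ times) and $y'$ with respect to $\omega_0$. If
\[
x(1+x)\,y'=\Theta(y):=y+y^2-y^{1-m}\Gamma(y),
\]
then its scalar curvature is $-4m(m+1)+4y^{1-m}\Gamma''(y)$.

Let $p=m+1-a/2$, so that $1<p<m$. Let $\gamma(t)$ be a smooth convex function, equal to $0$ for $t\leq1$ and to $t-2$ for $t\geq3$. We take
\[
\Gamma(y)=\sum_kY_k^p\,\gamma(y/Y_k),\qquad Y_{k+1}=e^{Y_k},\quad Y_1\text{ large}.
\]
Then $\Gamma$ is convex, $\Gamma^{(j)}(y)=O(y^{p-j})$ for all $j$, and $\Theta>0$ on $(0,\infty)$. Define $y(x)$ by $\int_y^\infty dt/\Theta(t)=\log(1+1/x)$. Equivalently,
\[
y=\frac{(1+\varepsilon)x}{1-\varepsilon x},\qquad\log(1+\varepsilon)=\int_y^\infty\Big(\frac1{\Theta(t)}-\frac1{t+t^2}\Big)dt .
\]
Near the origin $\varepsilon$ is constant, so $\omega$ is a smooth K\"ahler form. At infinity, $\varepsilon x$ and its derivatives in $r$ are $O(x^{p-m-1})=O(e^{-ar})$. So the hypotheses hold, with decay of all derivatives. Expanding
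\[
\tau=(m-1)\frac{1+\varepsilon}{1-\varepsilon x}+\frac{1+\varepsilon}{(1-\varepsilon x)^2}-m-\frac{y^{1-m}\Gamma(y)}{x(1+x)}
\]
in powers of $\varepsilon x$, we find
\begin{equation}\label{expansion}
\frac\tau U=\varepsilon-\frac{y^{1-m}\Gamma(y)}{x(1+x)U}+\Big(\frac{m+2}{m+1}+o(1)\Big)\varepsilon^2x .
\end{equation}

Now let $Y=Y_k$ be large and $x\in[Y/4,Y/2]$. There $y=x+O(1)$ and $\Gamma(y)=c_ky-c_k'$, with $c_k,c_k'=O((\log Y)^p)$. Up to errors $O(Y^{-m-2}(\log Y)^p)$, the first two terms of \eqref{expansion} are
\[
\varepsilon_k+\frac{c_k}{m+1}\,x^{-m-1}\qquad\text{and}\qquad-\frac{c_k}{m+1}\,x^{-m-1},
\]
for some constant $\varepsilon_k$. The contribution of $[3Y,4Y]$ to the integral defining $\varepsilon$ shows that $\varepsilon\geq cY^{p-m-2}$, with $c>0$ independent of $k$. Hence $\varepsilon\sim\varepsilon_k$ and $\varepsilon_k^2Y\geq cY^{-a-1}$, which dominates the errors because $a<m+1$. So $\tau/U$ increases by at least $cY^{-a-1}$ between $x=Y/4$ and $x=Y/2$. This interval has bounded length in $r$. By \eqref{flux}, it contains a radius $R$ with $I_R(U)\leq-cY^{m+1-a}$, and this bound tends to $-\infty$ with $k$.

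\begin{thebibliography}{Woo}

\bibitem[BH]{BH} H. Boualem, M. Herzlich, \emph{Rigidity at infinity for even-dimensional asymptotically complex hyperbolic spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 461--469.

\bibitem[Che]{Che} S.-S. Chern, \emph{On holomorphic mappings of hermitian manifolds of the same dimension}, Proc. Sympos. Pure Math. \textbf{11}, Amer. Math. Soc. (1968), 157--170.

\bibitem[CH]{CH} P. T. Chru\'sciel, M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

\bibitem[HL]{HL} H.-J. Hein, C. LeBrun, \emph{Mass in K\"ahler geometry}, Comm. Math. Phys. \textbf{347} (2016), 183--221.

\bibitem[Her]{Her} M. Herzlich, \emph{Scalar curvature and rigidity of odd-dimensional complex hyperbolic spaces}, Math. Ann. \textbf{312} (1998), 641--657.

\bibitem[HS]{HS} A. D. Hwang, M. A. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2285--2325.

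\bibitem[Kle]{Kle} J. J. Klemmensen, \emph{Mass inequality and stability of the positive mass theorem for K\"ahler manifolds}, arXiv:2311.05588.

\bibitem[KR]{KR} J. J. Kohn, H. Rossi, \emph{On the extension of holomorphic functions from the boundary of a complex manifold}, Ann. of Math. \textbf{81} (1965), 451--472.

\bibitem[MM]{MM} D. Maerten, V. Minerbe, \emph{A mass for asymptotically complex hyperbolic manifolds}, arXiv:0911.0306 (2009); Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 875--902.

\bibitem[MO]{MO} M. Min-Oo, \emph{Scalar curvature rigidity of asymptotically hyperbolic spin manifolds}, Math. Ann. \textbf{285} (1989), 527--539.

\bibitem[SY]{SY} R. Schoen, S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. \textbf{112} (1980), 73--111.

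\bibitem[Wit]{Wit} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem[Woo]{Woo} J. C. Wood, \emph{An extension theorem for holomorphic mappings}, Math. Proc. Cambridge Philos. Soc. \textbf{88} (1980), 125--127.

\end{thebibliography}

\end{document}
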